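\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gh}{\widehat{G}}
\DeclareMathOperator{\As}{As}

\begin{document}

\title{Linear bounds for the surgery description of colored knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot whose group is mapped onto the dihedral group of order $2p$, with $p$ odd, is called \emph{$p$-colored}. Litherland and Wallace showed that such knots fall into at most $2p$ classes under surgery on unknots in the kernel of the coloring, and asked whether finitely many local moves generate this relation. Kricker and Moskovich then proved that there are exactly $p$ classes. We show that there are exactly $p$ classes even when the only surgery allowed is a full twist on four strands, and that the number of such twists needed is at most linear in the crossing number. Both the number four and the linear growth are optimal. For colorings by any finite group we obtain a finite list of moves and a linear bound. If twists may involve any number of strands, the slope of the bound is independent of the group, and for $p$-colored knots there is a polynomial bound independent of $p$.
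\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ with crossing number $c(K)$ can be untied by changing at most $c(K)/2$ crossings, and each change is a $\pm1$-surgery on an unknot which encircles two strands. The classical surgery description of knots therefore tells us three things: there is only one equivalence class, one local move suffices, and linearly many moves are enough. For colored knots the analog of the first statement has been studied at length. Here we prove analogs of the other two.

Let $p\ge3$ be odd. A \emph{$p$-colored knot} is an oriented knot with a surjection $\rho$ from its group to the dihedral group $D_{2p}$. Suppose that a disk meets the knot transversely in $m$ points and has its boundary in $\ker\rho$. Then $\pm1$-surgery on the boundary puts a full twist in $m$ strands and produces a new $p$-colored knot. We call this a \emph{twist of width $m$}, and knots related by twists are \emph{surgery equivalent}. A twist is \emph{basic} if it has width four and its strands form two adjacent pairs, the strands of each pair having the same color and opposite orientations.

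Moskovich \cite{Mos1} used his colored untying invariant to show that there are at least $p$ surgery classes, and proved that there are no more when $p=3,5$. Litherland and Wallace \cite{LW} obtained the upper bound $2p$ for odd primes by bordism theory. They also asked whether a finite list of moves always generates surgery equivalence. Kricker and Moskovich \cite{KM} proved that there are exactly $p$ classes for every odd $p$, distinguished by the colored untying invariant, and Moskovich \cite{Mos2} treated several other families of metabelian groups. These classifications allow twists of every width and, to our knowledge, do not estimate how many are needed. For such estimates in the uncolored case see \cite{Liv,AIKRT}. Our result is the following.

\begin{thm}\label{thm:main}\textbf{Main Theorem.}
Let $p\ge 3$ be odd. There are exactly $p$ classes of $p$-colored knots under basic twists, and they are the surgery classes. Moreover, let $K_1$ and $K_2$ lie in the same class, and put $c=c(K_1)+c(K_2)$.
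\begin{enumerate}
\item The knots are related by at most $A_p\,c$ basic twists, where $A_p$ depends only on $p$.
\item The knots are related by surgery on a $\pm1$-framed unlink in the kernel of the coloring with at most
\[
C\cdot\min\{\,c+p^4,\ c\,(\log_2p)^C\,\}\ \le\ C\,c^{\,C+1}
\]
components, where $C$ is an absolute constant.
\end{enumerate}
\end{thm}

The theorem is sharp in two respects. Under twists of width less than four, each surgery class breaks into infinitely many classes (Proposition \ref{prop:narrow}). No bound sublinear in $c$ holds, even for twists of arbitrary width (Proposition \ref{prop:lower}).

The question of Litherland and Wallace makes sense for any finite group, and the answer is again positive.

\begin{thm}\label{thm:finite}
Let $G$ be a finite group, let $K_1$ and $K_2$ be surgery equivalent $G$-colored knots, and put $c=c(K_1)+c(K_2)$.
\begin{enumerate}
\item The knots are related by at most $A_G\,c$ basic twists together with at most $A_G$ other twists, each of width at most $A_G$. Here $A_G$ depends only on $G$. In particular, finitely many local moves generate surgery equivalence.
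\item The knots are related by surgery on a $\pm1$-framed unlink in the kernel of the coloring with at most $C(c+|G|^4)$ components, where $C$ is an absolute constant.
\end{enumerate}
\end{thm}

Linear growth is optimal for every nontrivial $G$. The constants $A_p$ and $A_G$ come from a finiteness argument, and we do not estimate them. We do not know whether $A_p$ can be taken independent of $p$, nor whether the logarithmic factor in Theorem \ref{thm:main}(2) can be removed.

The proof of the Main Theorem has four steps. In the first we lift the coloring to a central extension $\Gh$ of the group and show that every twist in the kernel of the lift is a product of basic twists. In the second we apply the bordism argument of \cite{LW,CGO} to tangles, so that it can be used inside a small ball. In the third we untie a colored knot by linearly many tangle replacements of bounded size. These replacements do not respect surgery equivalence. We correct this with a single connected summand, which travels along the knot and absorbs the change in the bordism invariant at each replacement. In the last step we bound the number of twists of arbitrary width by the size of a $4$-chain in the bar complex, and find small chains.

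Section \ref{sec:colored} sets up colorings and carries out the first step. Section \ref{sec:inv} contains the bordism invariants, the count of classes and the two sharpness statements. The upper bounds are proved in Section \ref{sec:bounds}, which ends with the proofs of the two theorems.

\section{Colored knots and tangles}\label{sec:colored}

\subsection{Definitions}

All manifolds are oriented. A \emph{tangle} is a nonempty union of disjoint properly embedded arcs in a ball, up to isotopy fixing the boundary. For a knot or tangle $T$ we write $Y$ for the ambient sphere or ball and $E(T)$ for the exterior. The basepoint of a tangle exterior lies on $\partial Y$.

A \emph{coloring} of a connected $3$-manifold by a group $G$ is a homomorphism from its fundamental group to $G$, which we also regard as a map to $BG$. It is \emph{full} if it is onto. A \emph{surgery in the kernel} is an integral surgery on a curve of trivial color. The result inherits a coloring with the same image, and the inverse surgery is again in the kernel. By general position, $n$ successive surgeries in the kernel amount to surgery on an $n$-component link in the kernel.

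\begin{definition}
Let $Q$ be a conjugacy class which generates $G$. A \emph{$G$-colored knot} is a knot with a full coloring $\rho$ of its exterior which sends meridians into $Q$, considered up to isotopy and conjugation. Twists and surgery equivalence are defined as in the introduction. For tangles, twists take place in the interior of the ball.
\end{definition}

Twists do not change $Q$, so we fix it. Surgery on a $\pm1$-framed unlink in the kernel with $n$ components is a sequence of $n$ twists, since the components bound disjoint disks.

We also need colorings by quandles \cite{Joy}. For a finite connected quandle $(X,\triangleleft)$ let
\[
\As(X)=\langle\, x\in X \mid y^{-1}xy=x\triangleleft y\,\rangle .
\]
This group acts transitively on $X$ from the right, and its abelianization is $\Z$. The kernel of the action is central and has finite index. By Schur's theorem the commutator subgroup $\As(X)'$ is finite.

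An \emph{$X$-coloring} of $T$ is the usual labeling of the arcs of a diagram by elements of $X$. Equivalently, it assigns a color in $X$ to each path in the exterior from $T$ to the basepoint. It determines a homomorphism $\rho\colon\pi_1E(T)\to\As(X)$ which sends the meridian defined by a path to the color of that path. Following a path of color $x$ by a loop $\gamma$ gives a path of color $x\cdot\rho(\gamma)$. Thus $\rho$ is full exactly when all colors occur.

For finite $G$, the class $Q$ is a finite connected quandle under conjugation. Put
\[
\Gh=\As(Q).
\]
Then $G$-colored knots, fully $Q$-colored knots and $\Gh$-colored knots are the same objects. However, the kernel of the $\Gh$-coloring is smaller than that of the $G$-coloring. Since $\Gh=\Gh'\rtimes\Z$, the Wang sequence
\begin{equation}\label{eq:wang}
H_3(\Gh')\longrightarrow H_3(\Gh)\longrightarrow H_2(\Gh')
\end{equation}
shows that $H_3(\Gh)$ is finite.

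\begin{ex}\label{ex:dihedral}
For $G=D_{2p}$ the group $\Gh$ has generators $t_a$, $a\in\Z_p$, and relations $t_b^{-1}t_at_b=t_{2b-a}$. The squares $t_a^2$ are central and conjugate, hence equal. It follows that $t_0$ inverts $s=t_0^{-1}t_1$, that $t_a=t_0s^a$, and that $s^p=1$. So $\Gh=\Z_p\rtimes\Z$, and by \eqref{eq:wang} the group $H_3(\Gh)$ is a quotient of $\Z_p$. The preferred longitude of a knot lies in the second derived subgroup, so its color in $\Gh$ is trivial.
\end{ex}

\subsection{Basic twists}

Let $T$ be $X$-colored, and let $D$ be a disk transverse to $T$, with a point of $\partial D$ joined to the basepoint. Choose disjoint arcs in $D$ from the punctures to this point. Their colors and the signs of the punctures form a \emph{word} $x_1^{\epsilon_1}\cdots x_m^{\epsilon_m}$ in the alphabet $X^{\pm1}$, which represents $\rho(\partial D)$. Changing the arcs realizes the \emph{Hurwitz moves}
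\[
x^\epsilon y^\delta\longleftrightarrow y^\delta\,(x\cdot y^\delta)^\epsilon .
\]

\begin{definition}
A twist of a $Q$-colored knot or tangle is \emph{basic} if its disk has a word of the form $xx^{-1}yy^{-1}$.
\end{definition}

Basic twists lie in the kernel of the $\Gh$-coloring, and their curves have linking number zero with the knot. A twist with word $xx^{-1}$, which is the $RR$ move of \cite{Mos1}, becomes basic after a finger of $T$ is pushed through the disk.

The next lemma is a stabilization argument of the kind used by Conway and Parker for Hurwitz orbits; see the appendix of \cite{FV}.

\begin{lem}\label{lem:pair}
Let $T$ be fully $X$-colored, and let $w$ be any word representing $\rho(\partial D)$ in $\As(X)$. After an isotopy of $T$ in the complement of $\partial D$, the disk $D$ has a word of the form $w\,x_1x_1^{-1}\cdots x_rx_r^{-1}$.
\end{lem}

\begin{proof}
By the presentation of $\As(X)$, the word of $D$ can be turned into $w$ by finitely many Hurwitz moves, insertions of pairs $x^{\epsilon}x^{-\epsilon}$, and deletions of such pairs. Hurwitz moves turn $x^{-1}x$ into $xx^{-1}$, and carry $xx^{-1}$ past any letter without changing either. We may therefore keep a stock of pairs at the right end of the word. An insertion takes a pair from the stock, and a deletion adds one to it.

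It remains to create a sufficient stock. As the coloring is full, for any $x$ there is an arc from $T$ to $D$ of color $x$. Push a finger of $T$ along it and through $D$, avoiding the paths used to read the word. This creates a pair $xx^{-1}$. Any other intersections of the arc with $D$ only create further pairs.
\end{proof}

\begin{prop}\label{prop:basic}
For a fully $Q$-colored knot or tangle, every twist in the kernel of the $\Gh$-coloring is a composite of basic twists.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:pair} with $w$ empty. The punctures of $D$ then lie in disjoint subdisks $D_1,\dots,D_r$ with words $x_ix_i^{-1}$, and the coloring is trivial on $D-\bigcup D_i$. By the standard generators of the framed pure braid group, the full twist of $D$ is a product of full twists, of either sign, of subdisks which contain one or two of the $D_i$ and miss the others. Perform these at different levels of a collar $D\times[0,1]$. Each is a basic twist. The result has the correct coloring, because the coloring of a braid in $D\times[0,1]$ is determined by the coloring outside.
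\end{proof}

\section{Invariants of surgery equivalence}\label{sec:inv}

\subsection{Preliminaries}

In this subsection the coloring group is arbitrary. The first lemma is the handle trading of \cite{CGO,LW}.

\begin{lem}\label{lem:trade}
Let $Z$ be a connected, fully colored $3$-manifold. Attach a $1$-handle to $Z\times[0,1]$ and extend the coloring over it in any way. The new end is $Z\#(S^1\times S^2)$ with the second summand trivially colored. In particular it is obtained from $Z$ by one surgery in the kernel.
\end{lem}

\begin{proof}
Since the coloring is full, the feet of the handle can be joined by an arc in $Z$ which closes up its core to a loop of trivial color. A neighborhood of this arc and the feet gives the required summand. Such a summand is produced by $0$-surgery on a small unknot.
\end{proof}

The second lemma replaces the use of Kirby's theorem in \cite{LW} by an argument which counts components. It rests on the standard description of the double of a $2$-handlebody \cite[Section 5.1]{GS}. A related count for uncolored knots appears in \cite{AIKRT}.

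\begin{lem}\label{lem:unlink}
Let $T$ and $T'$ be colored knots or tangles in $Y$. Suppose that surgery on an $n$-component link $L$ in the kernel turns $(Y,T)$ into $(Y,T')\#N$, where $N$ is closed and trivially colored. Then $T'$ is obtained from $T$ by surgery on a $\pm1$-framed unlink in the kernel with $2n+1$ components.
\end{lem}

\begin{proof}
Let $L^*$ consist of $0$-framed meridians of the components of $L$, regarded as a link in the surgered manifold $Y\#N$. Surgery on $L^*$ gives back $Y$. The punctured $Y$ summand is a ball or a collar of the boundary. Hence, ignoring $T'$, we can isotope $L^*$ to a framed link $L'$ in the $N$ summand. We may assume that $L'$ misses the cores of the surgery solid tori, so that it lies in $Y-L$.

The link $L'$ is in the kernel. Surgery on it yields $(Y,T')\#N'$ with $Y\#N'\cong Y$, so $N'\cong S^3$. Therefore surgery on $L\cup L'\cup U$ turns $T$ into $T'$, where $U$ is a distant $+1$-framed unknot.

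Forget $T$ for a moment. The isotopy from $L'$ to $L^*$ consists of isotopies in $Y-L$ and slides over $L$. Slides over $L^*$ change crossings of $L$, and change its framings by even numbers. They turn $L\cup L^*$ into a split union of Hopf links with framings $(0,0)$ or $(1,0)$. A Hopf link of the first kind becomes one of the second kind if we slide its first component over $U$ and then slide $U$ free over its second component. One more slide turns a Hopf link of the second kind into an unlink with framings $+1$ and $-1$. So handle slides alone turn $L\cup L'\cup U$ into a $\pm1$-framed unlink.

Now carry $T$ along with the isotopies, and choose the bands of the slides to miss it. Slides in $E(T)$ keep all components in the kernel and do not change the colored result of the surgery.
\end{proof}

\subsection{The bordism invariants}

Let $T$ and $T'$ be two colored knots, or two colored tangles with the same endpoints.

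\begin{definition}
A \emph{matching} is an orientation-preserving diffeomorphism $\partial E(T)\to\partial E(T')$ which preserves meridians, is the identity on the part lying in $\partial Y$, and identifies the two colorings of the boundary. The closed manifold $E(T)\cup-E(T')$ is then colored. We denote the image of its fundamental class in the third homology of the coloring group by $\delta(T,T')$.
\end{definition}

The next proposition is the bordism argument of \cite{LW}, in a form which includes tangles.

\begin{prop}\label{prop:bordism}
If $T$ and $T'$ are fully $Q$-colored and $\delta(T,T')=0$ in $H_3(\Gh)$ for some matching of the $\Gh$-colorings, then they are related by basic twists.
\end{prop}

\begin{proof}
Since $\Omega_3(B\Gh)=H_3(\Gh)$, there is a connected bordism over $B\Gh$ from $E(T)$ to $E(T')$ which is a product along the boundary. Decompose it into handles of indices $1$, $2$ and $3$. The $2$-handles give surgeries in the kernel. Lemma \ref{lem:trade} applies to the $1$-handles, and from the other end to the $3$-handles. Thus surgery on a link in the kernel turns $E(T)$ into $E(T')$, inducing the matching on the boundary. As meridians are preserved, it turns $(Y,T)$ into $(Y,T')$. Now apply Lemma \ref{lem:unlink} and Proposition \ref{prop:basic}.
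\end{proof}

Suppose that a knot $K$ has a $Q$-coloring, not necessarily full, for which the preferred longitude is trivial in $\Gh$. We say that $K$ has \emph{trivial longitude}. The coloring extends over the $0$-surgery on $K$, whose fundamental class defines
\[
\omega(K)\in H_3(\Gh).
\]
This lifts the closed bordism invariant $\omega_0$ of \cite{LW}. It is unchanged by conjugation.

Let $K'$ be obtained from such a knot $K$ by exchanging a tangle $T\subset K$ for a matching tangle $T'$. The matching extends to the two knots. It sends the preferred longitude of $K$ to a longitude of trivial color, which is the preferred one because $H_1(\Gh)=\Z$. The common parts of the two $0$-surgeries cancel as singular chains, so
\begin{equation}\label{eq:diff}
\delta(T,T')=\omega(K)-\omega(K').
\end{equation}
Write $T\#J$ for the result of tying a colored knot $J$ into a strand of $T$, along meridians of equal color. If $J$ has trivial longitude, the same cancellation gives
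\begin{equation}\label{eq:sum}
\delta(T\#J,T)=\omega(J).
\end{equation}
In particular $\omega$ is additive under connected sum.

\begin{cor}\label{cor:count}
There are exactly $p$ classes of $p$-colored knots under basic twists. They are the surgery classes, and $\omega$ distinguishes them.
\end{cor}

\begin{proof}
By Example \ref{ex:dihedral}, $\omega$ is defined for all $p$-colored knots and takes at most $p$ values. By Proposition \ref{prop:bordism}, knots with the same value are related by basic twists, and so are surgery equivalent. On the other hand, there are at least $p$ surgery classes \cite{Mos1,KM}.
\end{proof}

\subsection{Lower bounds}

Two further invariants show that the theorems are sharp.

\begin{prop}\label{prop:narrow}
Each surgery class of $p$-colored knots contains infinitely many classes under twists of width less than four.
\end{prop}

\begin{proof}
Widths are even, so only twists on two strands of the same color matter. Let $D_{2p}$ act on $V=(\Z_2)^p$ by permuting coordinates as it permutes the vertices of a $p$-gon. Let $\nu(K)$ be the number of lifts of $\rho$ to $V\rtimes D_{2p}$ which send meridians to involutions. Two involutions over the same reflection have their product in $V$, so they commute. A full twist acts trivially on a commuting pair of labels. Hence $\nu$ is invariant under twists of width two.

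Let $J$ be any $p$-colored knot. The sum of $K$ with $pk$ copies of $J$ is surgery equivalent to $K$ by Corollary \ref{cor:count}. Form the sum along meridians of color $t_0$, and let $v\in V$ be the basis vector fixed by $t_0$. It does not commute with $s$. Conjugating the coloring by $v$ on any subset of the copies of $J$ therefore gives $2^{pk}$ distinct lifts. So $\nu$ is unbounded on the surgery class.
\end{proof}

\begin{prop}\label{prop:lower}
Let $G$ be finite, and let $K$ be a $G$-colored knot whose meridians have colors of order $m\ge2$. For each $k$ there is a surgery equivalent knot $K'$ with $c(K')\le c(K)+4k$ which cannot be reached from $K$ by fewer than $k/m$ twists.
\end{prop}

\begin{proof}
Tie $k$ constantly colored figure eight knots into $K$ to obtain $K'$. They can be removed by $RR$ moves. The regular $G$-cover branched over $K'$ is the connected sum of the one branched over $K$ with $k|G|/m$ copies of the $m$-fold cyclic branched cover $\Sigma_m$ of the figure eight knot. By Fox's formula,
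\[
|H_1(\Sigma_m)|=\prod_{j=1}^{m-1}\bigl(3-2\cos(2\pi j/m)\bigr)>1 .
\]
For a prime $q$ dividing this number, the first Betti numbers mod $q$ of the two covers differ by at least $k|G|/m$. A twist lifts to surgery on $|G|$ curves, and so changes this Betti number by at most $|G|$.
\end{proof}

\section{Proof of the bounds}\label{sec:bounds}

\subsection{Untying by replacements}

Let $X$ be a finite connected quandle. A \emph{replacement} is a pair $(T,T')$ of $X$-colored tangles which have the same oriented endpoints, join them in the same pairs, and give the same colors to paths in the boundary sphere. Exchanging $T$ for $T'$ in an $X$-colored knot gives another $X$-colored knot. These colorings need not be full.

\begin{prop}\label{prop:replace}
Suppose that some knot $J_0$ is fully $X$-colored. Then there are a constant $a$ and a finite list of replacements such that every $X$-colored knot $K$ becomes the unknot after at most $a\,c(K)$ replacements from the list.
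\end{prop}

\begin{proof}
Take a minimal diagram of a nontrivial knot $K$ on the equator $S^2\subset S^3$. It has no nugatory crossings, so each region has distinct corners. Triangulate each region having more than three sides by a zigzag of diagonals, and pass to the dual decomposition of $S^2$. This has one face around each crossing. The faces are embedded disks with at most $12$ sides, the vertices have valence at most $3$, and each side meets the diagram at most once.

Suspend this decomposition. We obtain \emph{edges} running from the north pole to the south pole, \emph{walls} bounded by two edges, and $c(K)$ \emph{chambers}. Each chamber has at most $12$ edges and $12$ walls. Take the north pole as basepoint, fix $o\in X$, and put $\Gamma=\As(X)=\Gamma'\rtimes\langle o\rangle$. We will make the coloring constant, one skeleton at a time.

\emph{Edges.} Fix an edge $e_0$. We arrange that $\rho(ee_0^{-1})\in\langle o\rangle$ for every edge $e$. For $e\ne e_0$, join $e$ to $K$ by an arc in an adjacent chamber, and let $B_e$ be a ball neighborhood of the arc. Choose these balls to be disjoint.

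Tie $J_0$ into $K\cap B_e$. Loops in $B_e-K$ now realize every element of $\Gamma$. We can therefore achieve our aim by rerouting $e$ inside $B_e$ along a loop whose color is a suitable element of the finite group $\Gamma'$. Crossing changes of the new arc with itself make it unknotted in $B_e$ without changing its homotopy class in $B_e-K$. Apply a homeomorphism of $B_e$, fixed on the boundary, which carries the new arc to the old one, and make the knot transverse to the walls. The edge is back in place, and the knot has undergone one replacement in $B_e$.

\emph{Walls.} The boundary of each wall $D$ now has color $o^j$ for some $j$. If $D$ meets the knot, thicken a slightly smaller disk to a ball $B_D$ which meets the knot in vertical arcs. Choose these balls to be disjoint. Tie $J_0$ into one of the arcs, on one side of $D$. By Lemma \ref{lem:pair}, after an isotopy in $B_D$ the wall has the word $o^jx_1x_1^{-1}\cdots x_rx_r^{-1}$.

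The $i$th pair consists of two antiparallel vertical strands of color $x_i$ in a small ball bisected by $D$. Modify them as follows. Exchange them for a cap above $D$ and a cup below $D$, and tie $J_0$ into both. Since $J_0$ is full, we can pull a finger from the cap down to a point of $D$, within the upper half of the small ball, so that its tip has color $o$ when read in $D$. Do the same from the cup. Join the two tips by a short band through $D$, respecting orientations. The tips have equal colors, so the result is colored. It consists of two arcs from top to bottom, with the same endpoints and boundary colors as the original two strands.

Altogether this is one replacement in $B_D$. After it, every letter in the word of $D$ is $o^{\pm1}$.

\emph{Chambers.} The coloring on the boundary sphere of each chamber is now constantly equal to $o$. Keep the tangle in the chamber and give it the constant coloring. This is one replacement for each chamber.

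The whole knot is now constantly colored. Undo the changes made to the underlying knot in the balls $B_D$, and then those in the balls $B_e$, keeping the coloring constant. This returns us to the original diagram, which we untie by at most $c(K)$ crossing changes. All of these are replacements, and their total number is linear in $c(K)$.

It remains to see that a finite list suffices. Work piecewise linearly, and call a configuration of arcs and disks in a ball \emph{bounded} if it is triangulated with a number of simplices bounded in terms of $X$ and $J_0$. Initially all chambers are bounded. There are only finitely many colored bounded configurations, and finitely many elements of $\Gamma'$. So each construction above can be fixed once and for all for each bounded input, and then its output is bounded. Each edge lies in at most three walls, and each chamber is affected by at most $12$ edge constructions and $12$ wall constructions. Hence the inputs are bounded at all three stages.
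\end{proof}

\subsection{From replacements to basic twists}

\begin{prop}\label{prop:linear}
For a finite group $G$ there are a constant $A$ and a finite set $\mathcal R$ of $G$-colored knots such that every $G$-colored knot $K$ is carried into $\mathcal R$ by at most $A\,c(K)$ basic twists.
\end{prop}

\begin{proof}
All group colorings in this proof take values in $\Gh$. We may assume that $K$ is nontrivial, so additive constants can be absorbed into $A$. ``Bounded'' means bounded in terms of $G$.

\emph{A quandle which records longitudes.} Fix $\mu\in Q$, and let $X$ be the finite set of cosets $\langle\mu\rangle g$ in $\Gh$. Put
\[
\kappa(\langle\mu\rangle g)=g^{-1}\mu g,\qquad x\triangleleft y=x\,\kappa(y).
\]
This is a connected quandle and $\kappa\colon X\to Q$ is a homomorphism; compare \cite{Joy,Eis}. The stabilizer of $x$ in $\Gh$ is $\langle\kappa(x)\rangle$, which meets $\Gh'$ trivially. So an $X$-colored knot has trivial longitude. Conversely, a $Q$-colored knot with trivial longitude and a path $\alpha$ of color $\mu$ is $X$-colored by giving the path $\alpha\gamma$ the color $\langle\mu\rangle\rho(\gamma)$. This $X$-coloring is full if $\rho$ is.

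Every replacement $(T,T')$ admits a matching. Indeed, join the two ends of a strand of $T$ to the basepoint by paths in the boundary sphere, of colors $x$ and $y$. With a parallel of the strand they form a loop $\ell$ such that $x\rho(\ell)=y$. The corresponding loop for $T'$ satisfies $x\rho'(\ell')=y$. Hence $\rho(\ell)\rho'(\ell')^{-1}$ is a power of the meridian color $\kappa(x)$, and changing the parallel makes it trivial. These loops, together with loops in the punctured sphere, generate $\pi_1\partial E(T)$.

\emph{Preparation.} The longitude belonging to a meridian of color $\mu$ has its color $\lambda$ in the finite group $\Gh'$. For each $\lambda$ which occurs in a full coloring, fix one fully colored knot $P_\lambda$ in which it occurs. Put $n=|\Gh'|\cdot|H_3(\Gh)|$. Longitudes multiply under connected sum, so the sum of $n$ copies of $P_\lambda$ has trivial longitude and $\omega=0$. Let $J_0$ be one such sum.

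The values of $\omega$ on $X$-colored knots form a submonoid $\Omega$ of a finite group, hence a subgroup. By adding $J_0$ we see that each value is taken on a fully colored knot. Fix a finite set $\mathcal J$ of fully $X$-colored knots, one for each element of $\Omega$, with $J_0\in\mathcal J$.

Now let $K$ be given. Choose $|Q|$ arcs from $K$ to the basepoint, otherwise disjoint, one of each color. A neighborhood of their union is a ball which meets $K$ in a fully colored trivial tangle. Let $\lambda$ be the color of the longitude belonging to the arc of color $\mu$. Tie $J_0$ and $n$ copies of $P_\lambda$ into the corresponding strand. By \eqref{eq:sum} and Proposition \ref{prop:bordism} this can be done by basic twists in the ball. Only finitely many pairs of colored tangles arise, so boundedly many twists suffice.

The result is $L_0\#J_0\#P_\lambda$, where $L_0$ is the sum of $K$ and $n-1$ copies of $P_\lambda$. The knot $L_0$ has trivial longitude, and $c(L_0)$ exceeds $c(K)$ by at most a bounded amount. From now on keep the last summand $P_\lambda$ small and away from all twisting disks, and ignore it.

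\emph{The traveling summand.} Proposition \ref{prop:replace} gives $X$-colored knots $L_0,L_1,\dots,L_r$, with $L_r$ the unknot and $r\le a\,c(L_0)$, such that $L_{i+1}$ arises from $L_i$ by a replacement $(T_i,T_i')$ from a finite list. Choose $J_i\in\mathcal J$ with
\[
\omega(J_i)=\omega(L_0)-\omega(L_i).
\]
Suppose that we have reached $L_i\#J_i$. Slide $J_i$ along the knot into $T_i$. This is an isotopy, and it only conjugates the coloring of $J_i$. The tangles $T_i\#J_i$ and $T_i'\#J_{i+1}$ form a replacement, and both are fully colored. By \eqref{eq:diff},
\[
\delta(T_i\#J_i,\;T_i'\#J_{i+1})=\omega(L_i)+\omega(J_i)-\omega(L_{i+1})-\omega(J_{i+1})=0 .
\]
By Proposition \ref{prop:bordism} they are related by basic twists. Again only finitely many pairs of colored tangles arise. So boundedly many basic twists lead to $L_{i+1}\#J_{i+1}$.

After $r$ steps we reach $J_r\#P_\lambda$ with some coloring. Let $\mathcal R$ consist of all full colorings of the finitely many knots $J\#P_\lambda$ with $J\in\mathcal J$, and of the unknot.
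\end{proof}

\subsection{Twists of arbitrary width}

From here on we use the $G$-coloring, and all implied constants are absolute. Let $BG$ be the $\Delta$-complex whose $j$-simplices are the tuples $(g_0,\dots,g_j)$ modulo left translation. Its chain complex $C_*(G)$ carries the $\ell^1$-norm $\|\cdot\|$. If a closed colored $3$-manifold is triangulated with $n$ tetrahedra and its vertices are ordered, the coloring is induced by a map to $BG$ taking simplices to simplices. The image of the fundamental cycle is a cycle $z\in C_3(G)$ with $\|z\|\le n$.

The compression through the skeleta in the next proof is Cha's \cite[Section 3]{Cha1}. His theorem counts only $2$-handles, so we give the argument in the form we need.

\begin{prop}\label{prop:chain}
Let $K_1$ and $K_2$ be $G$-colored knots with a matching. Suppose that $M=E(K_1)\cup-E(K_2)$ has a triangulation with $n$ tetrahedra whose cycle is $\partial u$, where $u\in C_4(G)$. Then $K_2$ is obtained from $K_1$ by surgery on a $\pm1$-framed unlink in the kernel with $O(c(K_2)+n+\|u\|)$ components.
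\end{prop}

\begin{proof}
Put $Z=E(K_2)$. Attach $Z\times[-1,1]$ to $E(K_1)\times[0,1]$ by using the matching to glue $\partial Z\times[-1,1]$ to a neighborhood of a boundary-parallel torus in $E(K_1)\times1$. This is a colored bordism from $E(K_1)$ to $Z\sqcup M$. Relative to its boundary, $Z$ has a decomposition with $O(c(K_2)+1)$ handles of indices $1$ and $2$ and a single $3$-handle, and the bordism inherits such a decomposition. The level just before the $3$-handle is $Z\#M$. By Lemma \ref{lem:trade}, it is reached from $E(K_1)$ by $O(c(K_2)+1)$ surgeries in the kernel.

Put $t=n+5\|u\|$. By Lemma \ref{lem:unlink} it suffices to turn $Z\#M$ into $Z\#N$, with $N$ trivially colored, by $O(t)$ surgeries in the kernel. We modify $M$ away from the ball used for the connected sum.

\emph{Tetrahedra.} Add to $M$ a disjoint, suitably oriented sphere $\partial\Delta^4$ for each simplex of $u$, counted with multiplicity. The $t$ tetrahedra of the union cancel in pairs in $C_3(G)$. Remove a small ball about the barycenter of each, glue the boundary spheres of each pair, and keep the component containing $M$. Call it $M_1$. By Lemma \ref{lem:trade}, passing from $Z\#M$ to $Z\#M_1$ costs at most $t/2$ surgeries. The map $M_1\to BG$ lands in the $3$-skeleton and misses the barycenters of the $3$-simplices. Push it radially into the $2$-skeleton.

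\emph{Triangles.} The preimage of the barycenters of the $2$-simplices is a link made of at most $2t$ arcs, one through each triangle. Each component has a neighborhood $S^1\times\Delta$ on which the map is the projection to a small triangle $\Delta$. Replace this by $D^2\times\partial\Delta$, again mapped by projection. These are at most $2t$ surgeries in the kernel. Push the map on the resulting manifold $M_2$ radially into the $1$-skeleton.

\emph{Edges.} The preimage of the midpoints of the edges is a closed two-sided surface $\Sigma\subset M_2$. It is assembled from six pentagons in each tetrahedron and three disks in each new solid torus. So the sum of the genera of its components is $O(t)$. Choose that many disjoint curves which cut each component into a connected planar surface. Each curve has a neighborhood $S^1\times I\times[-1,1]$ on which the map factors through the last coordinate. Replace it by $D^2\times\partial(I\times[-1,1])$, mapped in the same way. These are $O(t)$ surgeries in the kernel, and they compress $\Sigma$ to a union of spheres.

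The complement of these spheres maps to a contractible subset of $BG$. Hence the resulting manifold is obtained from trivially colored closed manifolds by attaching $1$-handles. The handles along a spanning tree produce a connected, trivially colored manifold $N_0$. By Lemma \ref{lem:trade}, applied to $Z\#N_0$, the other handles only contribute trivially colored summands $S^1\times S^2$. So we have reached a manifold $Z\#N$ of the required kind.
\end{proof}

\subsection{Small fillings}

Let $z\in C_3(G)$ be an integral boundary. We first fill it over $\R$ by averaging, as in the uniform boundary condition of \cite{MM}. We then round to an integral filling, a device also used in \cite{CDMW}.

\begin{lem}\label{lem:fill}
If $G$ is finite, then $z=\partial u$ for an integral chain $u$ with $\|u\|\le\|z\|+3|G|^4$.
\end{lem}

\begin{proof}
The operator
\[
h(g_0,\dots,g_j)=\frac1{|G|}\sum_{g\in G}(g,g_0,\dots,g_j)
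\]
on real chains has norm at most $1$, and $\partial h+h\partial=1$ in positive degrees. Write $z=\partial u_0$ with $u_0$ integral. Then $hz-u_0$ is a real $4$-cycle, so it equals $\sum a_i\partial\sigma_i$ for real numbers $a_i$ and $5$-simplices $\sigma_i$. We may take the $\partial\sigma_i$ to be linearly independent, and then there are at most $|G|^4$ of them. Let $a_i'$ be an integer nearest to $a_i$, and put $u=u_0+\sum a_i'\partial\sigma_i$. Then $\partial u=z$ and $\|u-hz\|\le\frac12\cdot6\,|G|^4$.
\end{proof}

For dihedral groups the rounding can be done in a much smaller complex.

\begin{lem}\label{lem:log}
If $G=D_{2p}$, then $z=\partial u$ for an integral chain $u$ with $\|u\|\le C(\log_2p)^C\|z\|$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Put $k=\lfloor\log_2p\rfloor$. Call a quantity \emph{small} if it is bounded by a polynomial in $k$ which depends only on the homological degree concerned. A map of based complexes is small if its $\ell^1$ operator norm is small in each degree. Only boundedly many degrees will be used. We first construct a free resolution of $\Z$ over $\Z G$ with small ranks, small differential and a small $\Z$-linear contraction.

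\emph{A torus.} The binary digits of $p$ give integers $n_0=1$ and $n_{i+1}=2n_i+\epsilon_i$, with $\epsilon_i\in\{0,1\}$ and $n_k=p$. Let $S=\langle s\rangle\cong\Z_p$ be the rotation subgroup, and put $x_i=s^{n_i}$. Map $\Z^k$ onto $S$ by sending its basis $b_0,\dots,b_{k-1}$ to $x_0,\dots,x_{k-1}$. The kernel $\Lambda$ has the basis
\[
\lambda_i=2b_i+\epsilon_ib_0-b_{i+1}\qquad(0\le i<k,\ b_k=0).
\]
Solving gives $b_i=\sum_{j\ge i}2^{i-j-1}(\lambda_j-\epsilon_jb_0)$. It follows that $b_0$ has $\ell^1$-norm at most $1$ in the basis $(\lambda_j)$, and then that each $b_i$ has norm at most $2$. So the two coordinate norms on $\R^k$ agree up to a factor of $4$.

Let $\mathcal C$ and $\mathcal C'$ be the cubical chain complexes of $\R^k$ for the bases $(b_i)$ and $(\lambda_i)$. Both are free resolutions of $\Z$ over $\Z\Lambda$. They are exterior algebras, over $\Z[\Z^k]$ and $\Z\Lambda$ respectively, on the edges leaving the origin. Sending the edge $\lambda_i$ to the path with successive steps $b_i$, $\epsilon_ib_0$, $b_i$, $-b_{i+1}$ defines a small multiplicative chain map $\iota\colon\mathcal C'\to\mathcal C$.

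In either complex, a reduced cycle $y$ in the coordinate cube $[-R,R]^k$ bounds a chain in that cube of norm at most $kR\|y\|$: push the coordinates to zero one at a time. Also, each $\Lambda$-orbit of cells has a representative at small distance from the origin. Carry out the usual inductive comparison of resolutions on these representatives, using these fillings. At each stage both the norm and the distance from the origin remain small. We obtain small equivariant maps $f\colon\mathcal C\to\mathcal C'$ and $H$, where $f$ is an augmentation-preserving chain map and
\[
1-\iota f=\partial H+H\partial .
\]

Now divide by $\Lambda$. The complex $\mathcal C$ becomes $\mathcal K=\Z S\otimes\bigwedge(e_0,\dots,e_{k-1})$ with $\partial e_i=x_i-1$. The complex $\mathcal C'$ becomes an exterior algebra $\mathcal E$ over $\Z$ with zero differential, so $f\iota=1$ on it. We identify $\mathcal E$ with its image in $\mathcal K$. It contains no nonzero boundary, and it is generated by the cycles
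\[
\zeta_i=(1+x_ix_0^{\epsilon_i})\,e_i+\epsilon_ix_i\,e_0-e_{i+1}\qquad(e_k=0).
\]

\emph{The resolution.} Following Tate \cite{Tat}, kill these cycles by adjoining a divided power algebra $\mathcal D$ on generators $r_0,\dots,r_{k-1}$ of degree two. That is, put
\[
\mathcal P=\mathcal K\otimes\mathcal D,\qquad \partial r_i^{(m)}=\zeta_i\,r_i^{(m-1)} .
\]
The subcomplex $\mathcal E\otimes\mathcal D$ is a tensor product of $k$ complexes with bases $1,\zeta_i,r_i,\zeta_ir_i,r_i^{(2)},\dots$, each with an evident contraction onto $\Z$. Hence it has a small contraction.

Let $y$ be a reduced cycle of $\mathcal P$, and write $y=\sum y_m$ according to total degree in the $r_i$. Suppose that $y_{m'}\in\mathcal E\otimes\mathcal D$ for all $m'>m$. The equation $\partial y=0$ shows that $(\partial\otimes1)y_m$ lies in $\mathcal E\otimes\mathcal D$, so it is zero. Subtracting $\partial\bigl((H\otimes1)y_m\bigr)$ from $y$ therefore moves $y_m$ into $\mathcal E\otimes\mathcal D$, and otherwise changes only $y_{m-1}$. After at most $1+\frac12\deg y$ such steps the cycle lies in $\mathcal E\otimes\mathcal D$, where we can fill it. Thus $y$ bounds a chain whose norm is at most a small multiple of $\|y\|$. Applying this inductively to basis elements gives a small contraction of $\mathcal P$.

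Let a reflection act on $\mathcal P$ multiplicatively by
\[
s\mapsto s^{-1},\qquad e_i\mapsto-x_i^{-1}e_i,\qquad r_i^{(m)}\mapsto(-x_{i+1}^{-1})^m\,r_i^{(m)} .
\]
Since $x_{i+1}=x_i^2x_0^{\epsilon_i}$, it sends $\zeta_i$ to $-x_{i+1}^{-1}\zeta_i$. So it is an involution commuting with $\partial$. In this way $G$ acts on $\mathcal P$, permuting the basis up to sign, and $S$ acts freely. Let $\mathcal F$ be the tensor product of $\mathcal P$ with the standard periodic resolution for $G/S=\Z_2$. This is a free resolution over $\Z G$ with small ranks, small differential and a small contraction.

\emph{The filling.} The bar resolution has a contraction of norm one. Comparing it with $\mathcal F$ by means of the two contractions, and dividing by $G$, we obtain small chain maps $\alpha\colon C_*(G)\to\mathcal F_G$ and $\beta\colon\mathcal F_G\to C_*(G)$, and a small map $H'$ with $1-\beta\alpha=\partial H'+H'\partial$.

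Take $h$ and $u_0$ as in Lemma \ref{lem:fill}. Then $\alpha(hz-u_0)=\partial w$ for a real $5$-chain $w$ of $\mathcal F_G$. Round the coefficients of $w$ to obtain an integral chain $w'$, and put $v=\alpha u_0+\partial w'$. Then $\partial v=\alpha z$. Moreover $\|v-\alpha hz\|$ is small, because $\mathcal F_G$ has small rank and small differential. The integral chain $u=\beta v+H'z$ has boundary $z$, and its norm is at most a small multiple of $\|z\|+1$. This suffices, since for $z=0$ we may take $u=0$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\mathcal R$ be the set given by Proposition \ref{prop:linear}. For each surgery equivalent pair in $\mathcal R$, fix a sequence of twists joining them. There are finitely many pairs, so the lengths of these sequences and the widths of their twists are bounded. Carry $K_1$ and $K_2$ into $\mathcal R$ by basic twists and use one of these sequences. There are finitely many choices of $Q$, and finitely many words of bounded length, so this proves (1).

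For (2), the trace of a sequence of twists from $K_1$ to $K_2$ gives a matching with $\delta(K_1,K_2)=0$ in $H_3(G)$. The manifold $M=E(K_1)\cup-E(K_2)$ is an integral surgery, say with coefficient $j$, on the connected sum of $K_1$ with the reversed mirror image of $K_2$.

Let $m$ be the order of the meridian color. Composing the matching with the $m$th power of a meridional Dehn twist gives another matching. This changes $j$ by $\pm m$, and changes $\delta$ by a fixed class, that of the colored mapping torus of this power. Since $|G|$ annihilates $H_3(G)$, we may assume that $|j|\le m|G|\le|G|^2$ and still $\delta=0$.

The $j$-surgery on a knot with at most $c$ crossings has a triangulation with $O(c+|j|+1)$ tetrahedra \cite{Cha2}. Now Lemma \ref{lem:fill} and Proposition \ref{prop:chain} give an unlink with $O(c+|G|^4)$ components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
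The count of classes is Corollary \ref{cor:count}. By that corollary, the finitely many sequences joining members of $\mathcal R$ can be chosen to consist of basic twists. Since $c>0$, Proposition \ref{prop:linear} gives (1).

The bound $C(c+p^4)$ in (2) is a case of Theorem \ref{thm:finite}. For the other bound, join $K_1$ to $K_2$ by basic twists. Their curves have linking number zero with the knot, so their trace gives a matching with $\delta=0$ and $j=0$. Hence $M$ has a triangulation with $O(c)$ tetrahedra. Lemma \ref{lem:log} and Proposition \ref{prop:chain} give an unlink with at most $Cc(\log_2p)^C$ components, after enlarging $C$.

Finally, $p$ divides the determinant of $K_1$. The determinant is at most the number of spanning trees of a checkerboard graph, and hence at most $2^{c(K_1)}$. So $\log_2p\le c$, which gives the last inequality in (2).
\end{proof}

\end{document}
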